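\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}
\def\BF{\mathbf{F}}\def\BZ{\mathbf{Z}}\def\BC{\mathbf{C}}
\def\CA{\mathcal{A}}\def\CB{\mathcal{B}}\def\CC{\mathcal{C}}
\def\CE{\mathcal{E}}\def\CF{\mathcal{F}}
\def\HH{\operatorname{HH}}\def\Sym{\operatorname{Sym}}\def\BAR{\operatorname{Bar}}
\def\eps{\varepsilon}\def\iso{\xrightarrow{\sim}}

\begin{document}
\title[Hochschild cohomology and symmetric products]{Hochschild cohomology of Fukaya categories of symmetric products of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in characteristic $2$, the Hochschild cohomology of the partially wrapped Fukaya category of every symmetric power of every surface with stops on all of its boundary circles. It consists of two truncations of the exterior algebra on $H^1$ and of one summand for each proper non-empty set of boundary circles. In genus $0$ we determine the degrees and the cup product, and we lift the additive result to characteristic $0$. This solves for all surfaces the problem treated by Schroll, Solotar and Wen for discs and by Lu and Wang for the symmetric square of an annulus.
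\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Symmetric products}

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary, together with a finite set of boundary points, the stops. We assume throughout that every boundary circle carries a stop. Auroux \cite{Au} defines a partially wrapped Fukaya category $\CF_k(\Sigma)$ of $\Sym^k\Sigma$ and shows that it is governed by the strand algebras of bordered Heegaard Floer theory \cite{LiOzTh1,Za}. For $k=1$ these are gentle algebras (cf.\ \cite{HaiKaKon}). For a disc they are derived equivalent to the higher Auslander algebras of type $A$ \cite{DyJaLe}.

The deformations of a Fukaya category are controlled by its Hochschild cohomology, and Seidel proposed that they come from partial compactifications \cite{Se2}. For $k=1$, the cohomology is known \cite{ChScSoSu,Op}, and so are the deformations \cite{BaScWa}.

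Much less is known for $k\ge2$. Schroll, Solotar and Wen \cite{ScSoWe} show that the cohomology is one-dimensional for discs. Lu and Wang \cite{LuWa} compute it for annuli and $k=2$, in characteristic $0$. They present this as a first step towards general surfaces, where the growth of the morphism spaces makes a direct computation difficult. When there is a single stop, Lipshitz, Ozsv\'ath and Thurston \cite{LiOzTh2} identify the cohomology with a knot Floer group, which is accessible by surgery formulas (cf.\ \cite{HeLe,Vi}).

In this article we treat all $\Sigma$ and all $k$.

\subsection{Hochschild cohomology}

We work over a field $\BF$ of characteristic $2$. Unless stated otherwise, complexes and categories are ungraded, since $\Sym^k\Sigma$ has no grading structure when $k\ge2$ and the genus is positive.

Let $B$ be the set of boundary circles of $\Sigma$. Given $i\in B$, let $m_i\ge1$ be its number of stops and $\partial_i\in H_1(\Sigma,\BZ)$ its class, oriented as in \S\ref{se:surfaces}. Given $I\subset B$, we put $m_I=\sum_{i\in I}m_i$ and $\partial_I=\sum_{i\in I}\partial_i$. We have $\partial_B=0$. We put
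$$r=b_1(\Sigma),\qquad n=m_B+r-1,\qquad \Lambda=\Lambda^*H^1(\Sigma,\BF).$$
The category $\CF_k(\Sigma)$ vanishes for $k>n$. Its Hochschild cohomology decomposes into weight spaces $\HH(\CF_k(\Sigma))_c$ for $c\in H_1(\Sigma,\BZ)$, and there is a canonical morphism of algebras $e:\Lambda\to\HH(\CF_k(\Sigma))_0$ (\S\ref{se:hochschild}).

\begin{thm}\label{th:main}
Let $0\le k\le n$ and put $l=n-k$.
\begin{enumerate}
\item There is an exact sequence
$$0\to\Lambda/\Lambda^{>\min(k,l)}\xrightarrow{\ e\ }\HH(\CF_k(\Sigma))_0\to\Lambda^{>\max(k,l)}\to0.$$
\item Given $\emptyset\ne I\subsetneq B$, we have
$\displaystyle\dim\HH(\CF_k(\Sigma))_{\partial_I}=\binom{r-1}{k-m_I}$.
\item All other weight spaces vanish.
\end{enumerate}
\end{thm}

Binomial coefficients $\binom ab$ are $0$ unless $0\le b\le a$. Here are three special cases.
\begin{itemize}
\item If every boundary circle has more than $k$ stops, then $\HH(\CF_k(\Sigma))$ is the algebra $\Lambda/\Lambda^{>k}$.
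\item For an annulus and $0<k<n$, there are two classes of weight $0$, and one more class for each boundary circle with exactly $k$ stops.
\item For the algebra $\CA(\mathcal{Z},i)$ of a pointed matched circle of genus $g$, the dimension is $\sum_{p\le g-|i|}\binom{2g}{p}+\sum_{p<g-|i|}\binom{2g}{p}$. This is $4^g$ for $i=0$.
\end{itemize}

\subsection{Gradings and deformations}

Assume $\Sigma$ has genus $0$ and $k\ge1$. We realize $\Sigma$ in $\BC$ as a round disc with round holes, and we denote the outer circle by $\infty\in B$. The grading structures of $\Sym^k\Sigma$ are then indexed by classes $\theta\in H^1(\Sigma,\BZ)$, and each of them makes $\CF_k(\Sigma)$ into a $\BZ$-graded category (\S\ref{se:degrees}).

\begin{thm}\label{th:graded}
Assume $\Sigma$ has genus $0$ and $1\le k\le n$. The weight $0$ part of $\HH^*(\CF_k(\Sigma))$ is $\Lambda/\Lambda^{>\min(k,l)}$, with $\Lambda^p$ in degree $p$. The part of weight $\partial_I\ne0$ is concentrated in degree
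$$k+m_I+|I|+\theta(\partial_I)\ \text{ if }\infty\notin I,\qquad
-k-2+m_I+|I|+\theta(\partial_I)\ \text{ if }\infty\in I.$$
The product of a class of non-zero weight with a class of non-zero weight, or with an element of $e(\Lambda^{>0})$, is zero.
\end{thm}

This determines $\HH^2$. Its homogeneous classes of non-zero weight are unobstructed (Corollary \ref{co:deform}). The graded dimensions are the same in characteristic $0$, for any integral form of the strand algebra (Corollary \ref{co:zero}). For an annulus and $k=2$ they agree with the table of \cite{LuWa}.

We do not treat odd characteristic, nor characteristic $0$ in positive genus, and we do not identify the deformations with partial compactifications.

\subsection{Cutting and gluing}

Gluing theorems for strand algebras are due to Douglas and Manolescu \cite{DouMa} and to Manion and Rouquier \cite{MaRou}. We use the description in \cite{MaRou} of these algebras by paths on a curve with double points, together with the operation of cutting an edge of that curve.

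We only cut edges that go from a source to a sink. Such an edge is used at most once by any composable sequence of morphisms, and this gives a gluing formula for the Hochschild complex itself. The formula is a relative of Happel's exact sequence \cite{Hap}, and its shape is that of the cube complexes modelling configurations on a graph \cite{Ab}.

Edges of this kind are plentiful when there are many stops. We reduce to that case by an exact triangle relating $\Sigma$ to three symmetric powers of the same surface with extra stops. The complexes in that triangle have the form of the mapping cones of Ozsv\'ath and Szab\'o \cite{OzSz}.

Apart from standard facts on Hochschild complexes and Maslov indices, the only result we import is Auroux's theorem (Theorem \ref{th:Auroux}).

\subsection{Structure of the article}

In \S\ref{se:strands} we recall strand categories and set up their Hochschild complexes. The gluing formula and the exact triangle are proved in \S\ref{se:gluing}. In \S\ref{se:standard} we carry out the computation for a family of diagrams with many stops and deduce Theorem \ref{th:main}. Section \ref{se:genus0} deals with genus $0$.

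\section{Strand categories}\label{se:strands}

\subsection{Diagrams}

\subsubsection{Definition}

Consider a finite disjoint union $Z$ of oriented compact intervals, a finite set of interior marked points meeting every interval, and a partition of that set into pairs. Identifying the two points of each pair gives an oriented graph $Q$.

The images of the marked points are the \emph{vertices} of $Q$. The segments between consecutive marked points are its \emph{arrows}, and the end segments of the intervals are its \emph{legs}. At a vertex there are two \emph{branches}, each made of an incoming and an outgoing half-edge. We order the four half-edges counterclockwise as $(\mathrm{in}_1,\mathrm{out}_1,\mathrm{in}_2,\mathrm{out}_2)$. Thickening this ribbon graph gives an oriented surface $\Sigma(Q)$ that retracts onto $Q$.

\subsubsection{Surfaces}\label{se:surfaces}

The boundary of $\Sigma(Q)$ is made of two kinds of pieces. A \emph{forward run} follows an interval of $Z$. A \emph{backward run} goes against the orientation and changes branch at each vertex. One passes from one kind to the other by turning around a leg.

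\begin{defi}
We say that $Q$ is a \emph{diagram} if no backward run is a closed circle. In that case we put one stop on each backward run.
\end{defi}

These are the non-degenerate arc diagrams of \cite{Za}. We orient the boundary circles along the forward runs, and this defines the classes $\partial_i$. The circle $i$ turns around $2m_i$ legs. A count of half-edges shows that a connected diagram has $n=m_B+r-1$ vertices. Every surface with stops such that $n\ge1$ comes from a diagram. The case $n=0$ of Theorem \ref{th:main} is trivial.

A vertex is a \emph{source} if no arrow ends there, and a \emph{sink} if no arrow starts there. Its \emph{valence} counts arrows only. We will often describe a diagram by a ribbon quiver and leave out the legs. There is a unique way to insert them at a source or sink of valence at most $2$, and at a trivalent vertex that is neither a source nor a sink. A \emph{zigzag} is a path or cycle all of whose vertices are sources or sinks.

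\subsubsection{Cutting}

Given a set $X$ of arrows, we denote by $Q\setminus X$ the diagram where each arrow of $X$ is cut into two legs. Given a source or a sink $v$, we denote by $Q-v$ the diagram obtained by cutting the arrows at $v$ and discarding $v$. We allow disconnected diagrams and the empty diagram.

\subsection{Strands}

\subsubsection{Definition}

We recall the differential category $\CA(Q)$ (\cite[\S3]{LiOzTh1}, \cite[\S2]{Za}, \cite[\S7]{MaRou}). Its objects are the sets of vertices. A basis element of $\CA(Q)(S,T)$ is a family of paths indexed by $S$. The path indexed by $s$ is either constant at $s$, or a non-constant increasing path in $Z$ from a marked point above $s$ to a marked point. We require that the end points define a bijection $S\iso T$.

To describe the operations, replace such a family by the sum of its lifts to $Z$, each constant path having two lifts. Two paths in the same interval \emph{cross} if their starting points and their end points are in opposite orders. The product of two families in $Z$ is their concatenation if it is defined and the numbers of crossings add, and is $0$ otherwise. The differential of a family is the sum of the families obtained by exchanging the end points of two crossing paths, where only those with exactly one crossing less are kept.

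We have $\CA(Q)=\coprod_k\CA_k(Q)$, where $\CA_k(Q)$ has as objects the sets of cardinality $k$.

\subsubsection{Multiplicities}\label{se:mult}

A basis element $a:S\to T$ has a \emph{multiplicity} $[a]$, the sum of the arrows traversed by its paths. This is a non-negative $1$-chain of $Q$ with boundary $T-S$. It is preserved by the differential and additive under non-zero products, and it vanishes only for identity maps. We have the following immediate properties.
\begin{itemize}
\item $\CA(Q\setminus X)$ is the subcategory of $\CA(Q)$ spanned by the basis elements of multiplicity $0$ on $X$, and $\CA(Q_1\sqcup Q_2)=\CA(Q_1)\otimes\CA(Q_2)$.
\item Let $v$ be a source or a sink. In a composable sequence of basis elements, the total multiplicity of the arrows at $v$ is at most $1$.
\item For such a $v$, the full subcategory of objects that do not contain $v$ and that of objects that contain $v$ are both isomorphic to $\CA(Q-v)$.
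\end{itemize}

\subsection{Hochschild cochains}\label{se:hochschild}

\subsubsection{Weights}

We denote by $C(Q,k)$ the normalized Hochschild complex of $\CA_k(Q)$. A cochain $f$ assigns a morphism $f(a_q,\ldots,a_1):S_0\to S_q$ to each sequence of non-identity basis elements $a_j:S_{j-1}\to S_j$, where $q\ge0$. The differential is
\begin{align*}
(\delta f)(a_q,\ldots,a_1)={}&d\bigl(f(a_q,\ldots,a_1)\bigr)+\sum_jf(\ldots,da_j,\ldots)+\sum_jf(\ldots,a_{j+1}a_j,\ldots)\\
&+a_qf(a_{q-1},\ldots,a_1)+f(a_q,\ldots,a_2)a_1.
\end{align*}

Let $c\in H_1(Q,\BZ)$, viewed as a $1$-cycle. We say that $f$ has \emph{weight} $c$ if every $f(a_q,\ldots,a_1)$ has multiplicity $c+\sum_j[a_j]$. The complex $C(Q,k)$ is the product of its weight spaces $C(Q,k)_c$. Each of them is finite-dimensional, because $\CA(Q)$ has finitely many basis elements. We put $C(Q,k)_c=0$ if $c$ is a cycle of a larger diagram that is not supported on $Q$. We write $\HH(Q,k)_c$ for the cohomology, and we drop $k$ to indicate the sum over all $k$.

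\subsubsection{Restrictions}\label{se:restrictions}

Let $v$ be a source or a sink. Restriction to the objects that do not contain $v$, and to those that do, gives morphisms of complexes
$$\rho_v^0:C(Q,k)_c\to C(Q-v,k)_c\quad\text{and}\quad\rho_v^1:C(Q,k)_c\to C(Q-v,k-1)_c.$$

The shuffle map of bar resolutions gives the K\"unneth quasi-isomorphism
\begin{equation}\label{eq:Kunneth}
C(Q_1\sqcup Q_2)_{c_1+c_2}\to C(Q_1)_{c_1}\otimes C(Q_2)_{c_2}.
\end{equation}
It commutes with the maps $\rho_v^0$ and $\rho_v^1$.

\subsubsection{Euler classes}

Given an $\BF$-valued function $\xi$ on the arrows, the derivation $D_\xi:a\mapsto\xi([a])a$ is a cocycle of weight $0$. If $\xi$ is the coboundary of a function $\psi$ on the vertices, then $D_\xi$ is the coboundary of $S\mapsto\sum_{s\in S}\psi(s)\,\mathrm{id}_S$. If $\xi$ is the reduction of an integer-valued function $\tilde\xi$, then $D_\xi\cup D_\xi$ is the coboundary of $a\mapsto\frac12\tilde\xi([a])(\tilde\xi([a])-1)\,a$. Since the cup product is commutative on cohomology, we obtain a morphism of algebras
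$$e:\Lambda^*H^1(Q,\BF)\to\HH(Q,k)_0,\qquad\xi\mapsto D_\xi.$$

We call $D_{\xi_1}\cup\cdots\cup D_{\xi_p}$ an \emph{Euler cocycle}. For $p=0$ this is the unit $1$. The maps $\rho^0_v$ and $\rho^1_v$ send an Euler cocycle to the Euler cocycle of the restricted functions. If the $\xi_j$ are supported on $Q_1$, then (\ref{eq:Kunneth}) sends their Euler cocycle $f$ to $f\otimes1$.

\subsection{Invariance}

Let $Q$ be a connected diagram and $\Sigma=\Sigma(Q)$. A vertex $v$ gives an arc $\omega_v$ across $\Sigma$ that joins the two forward runs passing by $v$. These arcs cut $\Sigma$ into discs with one stop each.

\begin{thm}[{Auroux \cite[Theorem 1 and Proposition 11]{Au}}]\label{th:Auroux}
The Lagrangians $\prod_{v\in S}\omega_v$ with $|S|=k$ generate $\CF_k(\Sigma)$. The full subcategory they form is quasi-isomorphic to $\CA_k(Q)$, a family of paths corresponding to the family of Reeb chords that follow the same parts of the forward runs.
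\end{thm}

Depending on conventions, a reversal of orientation is needed here. It is the same for all diagrams and has no effect on what follows.

\begin{cor}\label{co:invariance}
Let $Q$ and $Q'$ be connected diagrams and $h:\Sigma(Q)\to\Sigma(Q')$ a diffeomorphism preserving orientations and stops. There is an isomorphism of algebras $\HH(Q,k)\iso\HH(Q',k)$ that sends weight $c$ to weight $h_*c$ and is compatible with the maps $e$.
\end{cor}

\begin{proof}
The case $k=0$ is clear. Assume $k\ge1$ and identify the two surfaces by $h$. Let $\CC$ be the full subcategory of $\CF_k(\Sigma)$ on the Lagrangians coming from $Q$ or from $Q'$. These are contractible. Once each is joined to a base point by a path, every generator of a morphism space has a class in $H_1(\Sym^k\Sigma,\BZ)=H_1(\Sigma,\BZ)$. The boundary of a holomorphic polygon is null-homologous, so $\CC$ is graded by that group. Its Hochschild complex therefore has weights and Euler cocycles.

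On $\CA_k(Q)$, this grading is $a\mapsto[a]+p_S-p_T$ for some $1$-chains $p_S$. So it induces the weights and the map $e$ defined above, and the same holds for $Q'$. Restriction to a generating full subcategory is an isomorphism of Hochschild cohomology algebras \cite{Ke}. The corollary follows from Theorem \ref{th:Auroux}.
\end{proof}

We have $\HH(\CF_k(\Sigma))=\HH(Q,k)$, and it is enough to prove Theorem \ref{th:main} for one diagram of each surface.

\section{Gluing}\label{se:gluing}

\subsection{Isolated arrows}

We say that an arrow $x:u\to w$ is \emph{isolated} if $u$ is a source and $w$ is a sink.

Let $X$ be a set of isolated arrows of $Q$, no two of which share a vertex. Given $Y\subset X$, let $Q_Y$ be obtained from $Q\setminus X$ by discarding the end points of the arrows of $Y$. Given $x:u\to w$ in $X\setminus Y$, we put
$$\rho_x=\rho^1_u\rho^0_w+\rho^0_u\rho^1_w:C(Q_Y,j)_c\to C(Q_{Y\cup\{x\}},j-1)_c.$$
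These maps commute with each other. We obtain a complex
$$K(Q,X,k)_c=\bigoplus_{Y\subset X}C(Q_Y,k-|Y|)_c\quad\text{with differential}\quad\delta+\sum_x\rho_x.$$

Assume $c$ has coefficient $0$ on the arrows of $X$. We define $\Phi:C(Q,k)_c\to K(Q,X,k)_c$ as follows. The $Y$-component of $\Phi(f)$ is evaluated on $(b_q,\ldots,b_1)$ by inserting the arrows of $Y$ as separate entries, in all possible positions and orders, adding the values of $f$ on these sequences, and removing the arrows of $Y$ from the result. For $Y=\emptyset$ this is the restriction of $f$.

\begin{prop}\label{pr:cut}
The map $\Phi$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Assume first $X$ consists of one arrow $x:u\to w$. Let $\CB=\CA_{k-1}(Q-u-w)$ and let $\CE$ be the category with objects $u$, $w$ and one non-identity basis element $x$. By \S\ref{se:mult}, $\CB\otimes\CE$ is a subcategory of $\CA_k(Q)$. The $\{x\}$-component $\varphi$ of $\Phi$ is given by
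$$(\varphi f)(b_q,\ldots,b_1)\otimes x=\sum_{j=0}^qf(b_q\otimes1_w,\ldots,b_{j+1}\otimes1_w,1\otimes x,b_j\otimes1_u,\ldots,b_1\otimes1_u).$$
Expand $\varphi(\delta f)$. The terms where $1\otimes x$ is multiplied with a neighbour cancel in pairs, since both products equal $b_j\otimes x$. The two terms where $1\otimes x$ acts on the value of $f$ give $\rho_x$ applied to the restriction of $f$. The remaining terms give $\delta(\varphi f)$. So $\Phi$ is a morphism of complexes.

The restriction $C(Q,k)_c\to C(Q\setminus x,k)_c$ is onto. Its kernel $N$ consists of the cochains supported on sequences that use $x$. Such a sequence uses $x$ once and uses no other arrow at $u$ or $w$. It has therefore the form
$$(b_q\otimes1_w,\ldots,b_{j+1}\otimes1_w,b\otimes x,b_j\otimes1_u,\ldots,b_1\otimes1_u),$$
where $b$ is allowed to be an identity map. The value of the cochain uses $x$ as well, so it lies in $\CB\otimes x$. This identifies $N$ with the weight $c$ part of the complex of bimodule maps
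$$\BAR(\CB)\otimes_\CB\BAR(\CB)\to\CB,$$
where $\BAR(\CB)$ is the normalized bar resolution. The restriction of $\varphi$ to $N$ is induced by the comultiplication $\BAR(\CB)\to\BAR(\CB)\otimes_\CB\BAR(\CB)$. That map lifts the identity of $\CB$ to two semi-free resolutions and preserves multiplicities, so it is a homotopy equivalence compatible with weights. The five lemma shows that $\Phi$ is a quasi-isomorphism.

In general, fix $x:u\to w$ in $X$. The maps $\Phi$ for the set $X\setminus\{x\}$ commute with the restrictions at $u$ and $w$. Cutting first $x$ and then the other arrows, we conclude by induction on $|X|$.
\end{proof}

By \S\ref{se:restrictions}, we can replace each $C(Q_Y)$ in $K(Q,X,k)_c$ by the tensor product of the complexes of its components. We will do so without further mention. We will also use that a subcomplex $\bigoplus_YK_Y$ is quasi-isomorphic to $K(Q,X,k)_c$ if each $K_Y$ is quasi-isomorphic to the summand that contains it. This follows by filtering by $|Y|$.

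\subsection{Tails}

\subsubsection{Construction}

Let $Q'$ be a diagram with a sink $v$ of valence at most $1$. Put $Q=Q'-v$ and let $n$ be the number of vertices of $Q$. Let $T$ be a zigzag path with $t\ge1$ vertices whose first vertex $u$ is a source. We denote by $Q^+$ the diagram obtained from $Q'\sqcup T$ by adding an arrow $x:u\to v$. That arrow is isolated, and $H_1(Q^+,\BZ)=H_1(Q,\BZ)$.

Given integers $a\le b$, we denote by $L[a,b]_c$ the cone of
$$\rho_v^0+\rho_v^1:\bigoplus_{a\le j\le b}C(Q',j)_c\to\bigoplus_{a\le j<b}C(Q,j)_c,$$
where the components whose target is out of range are omitted. Note that $C(Q',j)=0$ unless $0\le j\le n+1$, and $C(Q,j)=0$ unless $0\le j\le n$.

We extend functions on the arrows of $Q$ by $0$ to larger diagrams. An Euler cocycle, placed in every $C(Q',j)_0$, is a cocycle of $L[a,b]_0$, which we also call an Euler cocycle.

\begin{lemma}\label{le:tail}
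\mbox{}
\begin{enumerate}
\item There is an isomorphism $\HH(Q^+,k)_c\simeq H(L[k-t,k]_c)$. It matches the classes of corresponding Euler cocycles.
\item If a diagram is a tree with $s$ vertices, or is empty and $s=0$, then its Hochschild cohomology has basis $\{1\}$ for each $k$ with $0\le k\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (2) is clear for $s\le1$. Assume it holds for all $s\le t$. By Proposition \ref{pr:cut}, $C(Q^+,k)_c$ is quasi-isomorphic to the cone of
$$\rho_x:\bigoplus_jC(Q',j)_c\otimes C(T,k-j)\to\bigoplus_jC(Q,j)_c\otimes C(T-u,k-1-j).$$
The elements $f\otimes1$ form a subcomplex, and it is quasi-isomorphic to the whole cone by assumption. The unit is non-zero for $k-t\le j\le k$ on the left and for $k-t\le j<k$ on the right. So this subcomplex is $L[k-t,k]_c$. An Euler cocycle $f$ vanishes on sequences with an entry $1\otimes x$, hence its image in the cone is $f\otimes1$. This proves (1) for $t$.

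Take now for $Q'$ a single vertex. The complex $L[k-t,k]_0$ is $\BF$ if $k\in\{0,t+1\}$, and it is the cone of the sum map $\BF^2\to\BF$ if $1\le k\le t$. So (2) holds for the path $Q^+$. All trees with $t+1$ vertices give a disc with $t+2$ stops, so (2) holds for $s=t+1$ by Corollary \ref{co:invariance}.
\end{proof}

\subsubsection{Adding stops}

Let $Q$ be a connected diagram with $n$ vertices and let $i\in B$. We construct $Q'$ by turning an outgoing leg on the circle $i$ into an arrow that ends at a new vertex $v$. Fix $N\ge n+1$ and take $t=2N-1$. The surface of $Q^+$ is that of $Q$ with $2N$ more stops on the circle $i$.

\begin{prop}\label{pr:triangle}
Given $0\le k\le n$ and a weight $c$, there is an exact triangle
$$\HH(Q^+,k+N)_c\to\HH(Q^+,k)_c\oplus\HH(Q^+,k+2N)_c\to\HH(Q,k)_c\to\HH(Q^+,k+N)_c.$$
In weight $0$, the first map sends $e(\lambda)$ to $(e(\lambda),e(\lambda))$ and the second sends $(e(\lambda),e(\lambda'))$ to $e(\lambda+\lambda')$. The map $\HH(Q^+,k)_c\to\HH(Q,k)_c$ is the restriction to the full subcategory $\CA_k(Q)$.
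\end{prop}

\begin{proof}
There is an exact sequence of complexes
$$0\to C(Q,k)_c\to L[0,n+1]_c\to L[0,k]_c\oplus L[k+1,n+1]_c\to0.$$
Its connecting map is given by $\rho^0_v$ on $C(Q',k)_c$ and by $\rho_v^1$ on $C(Q',k+1)_c$. Since $N\ge n+1$, the three complexes $L$ are $L[k'-t,k']_c$ for $k'=k+N$, $k$ and $k+2N$ respectively. The triangle and the statements on $e$ follow from Lemma \ref{le:tail}.

Finally, the restriction $C(Q^+,k)_c\to C(Q,k)_c$ factors through the cone used in the proof of that lemma: project onto $C(Q',k)_c\otimes C(T,0)$ and apply $\rho_v^0$. On $L[0,k]_c$ this is the connecting map.
\end{proof}

\subsection{Free cuts}

\begin{defi}
A \emph{free cut} of a connected diagram $Q$ is a set $X$ of isolated arrows, no two of which share a vertex, such that their end points have valence $2$ and $Q\setminus X$ is a tree.
\end{defi}

Let $X$ be a free cut, with a total order. The indicator functions of its arrows form a basis of $H^1(Q,\BF)$. Given $W\subset X$, we denote by $e_W$ the Euler cocycle of the indicator functions of the arrows of $W$.

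\begin{prop}\label{pr:free}
Assume $Q$ has $n$ vertices and a free cut $X$. The classes of the $e_W$ with $|W|\le\min(k,n-k)$ form a basis of $\HH(Q,k)_0$. The other $e_W$ vanish as cochains. In particular, Theorem \ref{th:main}(1) holds for $Q$.
\end{prop}

\begin{proof}
A sequence on which $e_W$ is non-zero uses every arrow of $W$. Its first object contains the $|W|$ sources of those arrows and none of their $|W|$ sinks. This proves the second statement.

The end points of the arrows of $X$ are leaves of the tree $Q\setminus X$. So $Q_Y$ is a tree with $n-2|Y|$ vertices, or is empty. Let $1_Y$ be the unit of $C(Q_Y,k-|Y|)$. It is non-zero exactly when $|Y|\le\min(k,n-k)$. We have $\rho_x(1_Y)=0$, because the two terms of $\rho_x$ agree on it. By Lemma \ref{le:tail}(2), the non-zero $1_Y$ form a basis of the cohomology of $K(Q,X,k)_0$.

The cocycle $e_W$ is supported on sequences of length $|W|$ whose entries use the arrows of $W$ in the given order. It follows that $\Phi(e_W)=1_W$, and the first statement follows from Proposition \ref{pr:cut}. Finally, $n\ge2|X|=2r$, so $\Lambda^{>\max(k,n-k)}=0$.
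\end{proof}

\section{Standard diagrams}\label{se:standard}

\subsection{Annuli}\label{se:annuli}

Let $m\ge1$ and let $O_m$ be the zigzag cycle with $2m$ arrows. Its surface is an annulus with $m$ stops on each boundary circle. We call one of these circles inner and denote its class by $\gamma$. We have $\gamma=\alpha-\beta$, where $\alpha$ is the sum of the $m$ arrows whose forward runs lie on the inner circle and $\beta$ is the sum of the other $m$ arrows. The two kinds of arrows alternate.

Let $P_m$ be obtained from $O_m$ by turning the outer leg of one sink $v$ into an arrow $y:v\to w$, where $w$ is a new sink. The arrow $y$ is on the same branch as the arrow of $\beta$ that ends at $v$. We have $P_m-w=O_m$.

\begin{lemma}\label{le:annulus}
\mbox{}
\begin{enumerate}
\item The complexes $C(O_m,k)_{\pm\gamma}$ vanish for $k\ne m$. For $k=m$, their cohomology is one-dimensional, represented by a cochain with $m$ arguments.
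\item The space $\HH(P_m,k)_\gamma$ vanishes for $k\ne m$, and $\rho^0_w:\HH(P_m,m)_\gamma\iso\HH(O_m,m)_\gamma$.
\item The space $\HH(P_m,k)_{-\gamma}$ vanishes for $k\ne m+1$, and $\rho^1_w:\HH(P_m,m+1)_{-\gamma}\iso\HH(O_m,m)_{-\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an object $S$ and a $1$-chain $\mu$, let $A(S,\mu)$ be the complex of morphisms with source $S$ and multiplicity $\mu$. Let $M(S,\mu)$ be the bar complex spanned by the sequences of non-identity basis elements that start at $S$ and have total multiplicity $\mu$. The last two terms in the formula for $\delta$ increase the total multiplicity of the arguments. So, if $\mu$ is maximal among the multiplicities of arguments that occur in weight $c$, the cochains supported in multiplicity $\mu$ form a subcomplex
\begin{equation}\label{eq:top}
\bigoplus_S\operatorname{Hom}\bigl(M(S,\mu),A(S,\mu+c)\bigr).
\end{equation}
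Under disjoint unions of diagrams, the complexes $A$ are multiplicative, and the complexes $M$ are multiplicative up to quasi-isomorphism.

\smallskip
$\bullet$ Consider $O_m$ and the weight $\gamma$. The arguments have multiplicity $\mu\ge\beta$, hence $\mu=\beta$ by \S\ref{se:mult}, and $S$ is the set of sources. The space $A(S,\alpha)$ is a line. The chain $\beta$ consists of $m$ disjoint arrows, so $M(S,\beta)$ has one-dimensional homology, in length $m$. The weight $-\gamma$ is symmetric. This proves (1).

\smallskip
$\bullet$ Let $O'_m$ be obtained from $O_m$ by subdividing an arrow of $\alpha$ into two arrows $s\xrightarrow{a}z\xrightarrow{b}s'$ lying on the same branch at the new vertex $z$. The legs of $z$ are on the outer circle, so $O'_m$ and $P_m$ have the same surface. Let $\alpha'$ be the subdivided chain. Every arrow of $O'_m$ meets a source or a sink. As above, the arguments have multiplicity $\beta$ in weight $\gamma$ and multiplicity $\alpha'$ in weight $-\gamma$. The object $S$ is the set of sources, with or without $z$. We are reduced to the path $s\to z\to s'$ and the multiplicity $a+b$.

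Suppose $z\notin S$. The complex $A$ is the line spanned by the long path $ab$. The complex $M$ is spanned by the sequence ``$a$, then $b$'' and by its product, so it is acyclic.

Suppose $z\in S$. The complex $A$ is spanned by the family $\{ab,\text{constant at }z\}$ and by its differential $\{a,b\}$, so it is acyclic. The complex $M$ is spanned by these two elements and by the sequence ``$b$, then $a$'', so its homology is a line.

It follows that the cohomology of $O'_m$ occurs only for $k=m$ in weight $\gamma$, and only for $k=m+1$ in weight $-\gamma$. The same holds for $P_m$ by Corollary \ref{co:invariance}.

\smallskip
$\bullet$ For $P_m$, the arguments have multiplicity $\beta+\eps y$ in weight $\gamma$ and $\alpha+\eps y$ in weight $-\gamma$, where $\eps\in\{0,1\}$. The map
$$(\rho_w^0,\rho_w^1):C(P_m,k)_{\pm\gamma}\to C(O_m,k)_{\pm\gamma}\oplus C(O_m,k-1)_{\pm\gamma}$$
is onto, and its kernel is the complex (\ref{eq:top}) for $\eps=1$. There, $S$ is the set of sources if $k=m$, and it contains $v$ in addition if $k=m+1$.

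Take the weight $\gamma$ and $k=m$. The arrow $y$ does not continue an arrow of $\alpha$, so a basis element of multiplicity $\alpha+y$ has a path starting at $v$. Since $v\notin S$, the kernel is $0$.

Take the weight $-\gamma$ and $k=m+1$. Since $v\in S$, the complex $A(S,\beta+y)$ is acyclic, by the computation made above at $z$. So the kernel is acyclic. Statements (2) and (3) now follow from (1).
\end{proof}

\subsection{Construction}\label{se:construction}

Fix a genus $g$, a set $B$, an element $o\in B$ and integers $m_i\ge1$ for $i\ne o$. Put $r=2g+|B|-1$.

Choose a connected ribbon graph of genus $g$ with one boundary circle, with $|B|+1$ leaves, and whose other vertices are trivalent. Orient two half-edges inwards and one outwards at each trivalent vertex, and make every leaf a source. Subdivide every edge by at least four new vertices that are alternately sources and sinks. Label $|B|-1$ of the leaves as $u_i$, for $i\ne o$. Finally, prolong one of the other leaves by a zigzag, long enough for the resulting diagram $R$ to have at least $2r$ vertices.

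For each $i\ne o$, take a copy $P^i$ of $P_{m_i}$, with extra sink $w_i$, and add an arrow $x_i:u_i\to w_i$. We call the result $Q$ a \emph{standard diagram} with centre $o$. It has the following properties.
\begin{itemize}
\item Its surface has genus $g$. The inner circle of $P^i$ is a boundary circle with $m_i$ stops, which we identify with $i$. There is one more boundary circle, which we identify with $o$. By varying the length of the zigzag, we obtain all sufficiently large values of $m_o$.
\item Every arrow meets a source or a sink, and the arrows $x_i$ are isolated.
\item If $m_i\ge2$ for all $i\ne o$, then $Q$ has a free cut. Indeed, take an arrow between two new vertices on each of $2g$ edges of the ribbon graph whose complement is a tree, and take in each $P^i$ an arrow of the cycle that does not end at $v$.
\end{itemize}

\subsection{Non-zero weights}

Let $Q$ be a standard diagram with centre $o$.

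\begin{lemma}\label{le:support}
If $\HH(Q,k)_c\ne0$, then $c=\partial_{I_+}-\partial_{I_-}$ for some disjoint subsets $I_+,I_-$ of $B\setminus\{o\}$.
\end{lemma}

\begin{proof}
The arguments and the value of a cochain use each arrow at most once (\S\ref{se:mult}). So all coefficients of $c$ are in $\{0,\pm1\}$, and only finitely many weights occur. By Corollary \ref{co:invariance}, the set of weights of $\HH(Q,k)$ is stable under Dehn twists. A class with non-zero intersection number with a simple closed curve has an infinite orbit under the twist along that curve. It follows that $c$ is in the kernel of the intersection form. That kernel has basis $(\partial_i)_{i\ne o}$, and these cycles have disjoint supports in $Q$. The lemma follows.
\end{proof}

\begin{prop}\label{pr:sectors}
Let $I_+,I_-$ be disjoint subsets of $B\setminus\{o\}$ with $I=I_+\cup I_-\ne\emptyset$, and let $c=\partial_{I_+}-\partial_{I_-}$. Assume $m_i\ge2$ for all $i\notin I\cup\{o\}$. We have
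$$\dim\HH(Q,k)_c=\begin{cases}
\binom{r-1}{k-m_I}&\text{if }I_-=\emptyset\\[2pt]
\binom{r-1}{n-k-m_I}&\text{if }I_+=\emptyset\\[2pt]
0&\text{otherwise.}
\end{cases}$$
\end{prop}

\begin{proof}
We apply Proposition \ref{pr:cut} to the arrows $x_i$ for $i\in I$, and we view $Y$ as a subset of $I$. Put $Y_\pm=Y\cap I_\pm$. The components of $Q_Y$ are the $P^i$ for $i\in I\setminus Y$, the cycles $P^i-w_i$ for $i\in Y$, and one more diagram $R_Y$. The latter is obtained from $R_\emptyset$ by discarding the leaves $u_i$ for $i\in Y$. The construction of \S\ref{se:construction} gives a set $X'$ of $r-|I|$ arrows that is a free cut of every $R_Y$. The weight $c$ has component $0$ on $R_Y$ and component $\pm\gamma$ on $P^i$ for $i\in I_\pm$.

Given $i\in I_\pm$, choose a cocycle $z_i$ whose class spans $\HH(P^i)_{\pm\gamma}$. Put $\bar z_i=\rho^0_{w_i}z_i$ if $i\in I_+$ and $\bar z_i=\rho^1_{w_i}z_i$ if $i\in I_-$. By Lemma \ref{le:annulus}, the class of $\bar z_i$ spans $\HH(P^i-w_i)_{\pm\gamma}$, and the other restriction of $z_i$ is the zero cochain. Given $W\subset X'$, we put
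$$f_{Y,W}=\bigotimes_{i\in I\setminus Y}z_i\otimes\bigotimes_{i\in Y}\bar z_i\otimes e_W\in K(Q,\{x_i\}_{i\in I},k)_c.$$

Let $j=k-m_I-|I_-|$ and $h=n-k-m_I-|I_+|$. The number of vertices of $R_\emptyset$ is $j+h\ge2r$. The factors $z_i$ and $\bar z_i$ account for $m_I+|I_-\setminus Y|$ of the $k-|Y|$ strands. So the factor $e_W$ is a cochain on objects that contain $j-|Y_+|$ vertices of $R_Y$ and omit $h-|Y_-|$ vertices. By Proposition \ref{pr:free}, we have $f_{Y,W}\ne0$ exactly when
$$|Y_+|\le j-|W|\quad\text{and}\quad|Y_-|\le h-|W|,$$
and for fixed $Y$ these elements give a basis of the cohomology of the summand indexed by $Y$. We have $\rho_{x_i}f_{Y,W}=f_{Y\cup\{i\},W}$ for $i\in I\setminus Y$. So the $f_{Y,W}$ span a subcomplex that computes $\HH(Q,k)_c$.

Given a finite set $J$ and an integer $s$, let $\Delta(J,s)$ be the complex with basis the subsets of $J$ of cardinality at most $s$, whose differential adds one element in all possible ways. The subcomplex above is
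$$\bigoplus_{W\subset X'}\Delta(I_+,j-|W|)\otimes\Delta(I_-,h-|W|).$$
If $J=\emptyset$ and $s\ge0$, then $\Delta(J,s)=\BF$. If $J\ne\emptyset$, then $\Delta(J,s)$ is a truncation of an exact Koszul complex. Its cohomology lies in cardinality $s$ and has dimension $\binom{|J|-1}{s}$.

Assume $I_+$ and $I_-$ are non-empty. A summand with non-zero cohomology has $j-|W|<|I_+|$ and $h-|W|<|I_-|$. This gives $j+h<2|W|+|I|\le2r$, which is impossible.

Assume $I_-=\emptyset$. If $\Delta(I,j-|W|)$ has non-zero cohomology, then $j<|W|+|I|\le r$, hence $h\ge r\ge|W|$. So the dimension is
$$\sum_p\binom{r-|I|}{p}\binom{|I|-1}{j-p}=\binom{r-1}{j},$$
where $j=k-m_I$. The case $I_+=\emptyset$ is the same, with $j$ and $h$ exchanged.
\end{proof}

\subsection{General surfaces}\label{se:general}

\begin{proof}[Proof of Theorem \ref{th:main}]
Consider first a standard diagram with $m_i\ge2$ for all $i\ne o$. Part (1) follows from Proposition \ref{pr:free}. Given $I\subset B\setminus\{o\}$, we have
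$$-\partial_I=\partial_{B\setminus I}\quad\text{and}\quad(n-k-m_I)+(k-m_{B\setminus I})=r-1.$$
So parts (2) and (3) follow from Lemma \ref{le:support} and Proposition \ref{pr:sectors}. By Corollary \ref{co:invariance}, the theorem holds for every surface with $m_i\ge2$ for $i\ne o$ and with $m_o$ sufficiently large.

\smallskip
Consider now any connected diagram $Q$ and any $i\in B$. Assume the theorem holds for the diagram $Q^+$ of Proposition \ref{pr:triangle}, for some $N\ge n+1$. We show that it holds for $Q$. Note that $N>r$.

$\bullet$ In weight $0$, the first map of the triangle is the canonical map $\Lambda\to\Lambda/\Lambda^{>k}\oplus\Lambda/\Lambda^{>l}$. Its kernel is $\Lambda^{>\max(k,l)}$. Its cokernel is $\Lambda/\Lambda^{>\min(k,l)}$, and it maps to $\HH(Q,k)_0$ by $e$. This gives (1).

$\bullet$ Consider the weight $\partial_I$, where $\emptyset\ne I\subsetneq B$, and put $s=k-m_I$. We have $s-N<0$ and $s+N\ge r$. The spaces $\HH(Q^+,k')_{\partial_I}$ for $k'=k$, $k+N$ and $k+2N$ have dimensions
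$$\binom{r-1}{s},\ \binom{r-1}{s+N},\ \binom{r-1}{s+2N}\quad\text{if }i\notin I$$
and
$$\binom{r-1}{s-2N},\ \binom{r-1}{s-N},\ \binom{r-1}{s}\quad\text{if }i\in I.$$
In both cases the middle one vanishes and the other two add up to $\binom{r-1}{s}$. This gives (2).

$\bullet$ In the other weights, the terms of the triangle that involve $Q^+$ vanish. This gives (3).

\smallskip
Applying this with $i=o$ removes the condition on $m_o$. Applying it to the other boundary circles, one at a time, removes the conditions $m_i\ge2$.
\end{proof}

\section{Genus zero}\label{se:genus0}

\subsection{Degrees}\label{se:degrees}

Let $\Sigma\subset\BC$ be a round disc with round holes and outer circle $\infty$, and let $k\ge1$. A grading structure on $\Sym^k\Sigma$ is a homotopy class of trivializations of the square of its canonical bundle (\cite{Se1}; cf.\ \cite{LePo} for symmetric products). One of them is
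$$\eta_0=\Bigl(\prod_{p<q}(z_p-z_q)\,dz_1\wedge\cdots\wedge dz_k\Bigr)^{\otimes2}.$$
The grading structures form a torsor under $H^1(\Sigma,\BZ)$. We denote by $\eta_\theta$ the one for which cochains of weight $c$ have their $\eta_0$-degree increased by $\theta(c)$.

Fix $\eta_\theta$ and grade the Lagrangians. Then $\CA_k(Q)$ is a differential $\BZ$-graded category whose basis elements are homogeneous. Two diagrams for the same graded surface have the same graded Hochschild cohomology, by the proof of Corollary \ref{co:invariance}. An \emph{elementary} cochain sends one sequence $(a_q,\ldots,a_1)$ to a basis element $a$ and all other sequences to $0$. It has degree $q+|a|-\sum_j|a_j|$. In particular, $e(\Lambda^p)$ lies in degree $p$.

We put
$$\nu_i=m_i+1+\theta(\partial_i)\ \text{ for }i\ne\infty\quad\text{and}\quad\nu_\infty=m_\infty-1-2k+\theta(\partial_\infty).$$
Let $\nu_I=\sum_{i\in I}\nu_i$. Since $r=|B|-1$, we have $\nu_B=n-2k$.

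\begin{prop}\label{pr:degree}
Given $\emptyset\ne I\subsetneq B$, the space $\HH(Q,k)_{\partial_I}$ is concentrated in degree $k+\nu_I$.
\end{prop}

\begin{proof}
We can assume $k\ge m_I$, for otherwise the space is $0$. Add stops to a circle $i\notin I$ as in Proposition \ref{pr:triangle}. The computation of \S\ref{se:general} shows that the restriction $\HH(Q^+,k)_{\partial_I}\to\HH(Q,k)_{\partial_I}$ is an isomorphism. It preserves degrees, since $\Sym^k\Sigma$ and $\eta_\theta$ are unchanged. So we can assume that $Q$ is standard with centre $o\notin I$, and that Proposition \ref{pr:sectors} applies with $I_+=I$.

\smallskip
$\bullet$ We first follow the degrees through the proof of that proposition. Consider a tensor product $\CC\otimes\CC'$ of strand categories, with a grading for which the basis is homogeneous. We have $(a\otimes1)(1\otimes a')=(1\otimes a')(a\otimes1)$. It follows that the degree of an elementary cochain of $\CC$, computed in $\CC\otimes\{S'\}$, depends only on the connected component of the object $S'$ in $\CC'$, and that these degrees add under the K\"unneth map. The category $\CA_j$ of a connected diagram is connected.

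Let $i\in I$. The complement of $P^i$ in $Q$ is connected. So $C(P^i,m_i)_\gamma$ has a grading that does not depend on where the other $k-m_i$ strands are placed in that complement. Let $d_i$ be the degree of the basis element of multiplicity $\alpha$ minus that of the basis element of multiplicity $\beta$, in the notation of \S\ref{se:annuli}. By Lemma \ref{le:annulus}, we can take $z_i$ and $\bar z_i$ of degree $m_i+d_i$.

The $Y$-component of $\Phi$ lowers degrees by $|Y|$. So $f_{Y,W}$ contributes to degree $m_I+\sum_{i\in I}d_i+|Y|+|W|$. The cohomology occurs where $|Y|+|W|=k-m_I$. It is therefore concentrated in degree $k+\sum_{i\in I}d_i$.

\smallskip
$\bullet$ We now compute $d_i$. The cycle of $P^i$ thickens to a collar of the circle $i$, and its $2m_i$ vertices give radial arcs in that collar. The elements of multiplicities $\alpha$ and $\beta$ are morphisms between the same graded Lagrangians. Each consists of $m_i$ disjoint Reeb chords joining consecutive radial arcs, the first on one side of the collar and the second on the other. So $d_i$ is the Maslov index of the loop of Lagrangian planes that follows $\alpha$ and returns along $\beta$. Up to homotopy, this loop rotates $m_i$ equally spaced points of the collar, with their radial lines, by $1/m_i$ of a turn in the direction of $\partial_i$. It keeps the other points fixed.

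Let us compute the winding number of $\eta_0$ for a counterclockwise rotation, with $m=m_i$. Before squaring, the differences between rotating points contribute $\binom m2/m$ and the radial lines contribute $1$. A fixed point contributes $0$ if $i\ne\infty$ and $1$ if $i=\infty$. So the winding number is $m+1$ if $i\ne\infty$ and $m+1+2(k-m)$ if $i=\infty$. The circle $\infty$ and the other circles have opposite orientations in $\BC$. We obtain
$$d_i-\theta(\partial_i)=\sigma\bigl(\nu_i-\theta(\partial_i)\bigr),$$
where $\sigma=\pm1$ depends only on the conventions for orientations and Maslov indices.

\smallskip
$\bullet$ We determine $\sigma$ on an example. Consider the diagram with arrows $a,a':1\to2$, $y:2\to3$ and $b,b':3\to4$, where $a$, $y$, $b$ are consecutive on one interval. Its surface is a pair of pants with one stop on each circle. Take $k=1$, and the grading with all arrows in degree $0$. There are three non-zero weights, and by the above the sum of their degrees is $3+\sigma(n-2)=3+2\sigma$.

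The derivations $a\mapsto a'$ and $b\mapsto b'$ are cocycles of degree $1$. The cochain $(b',y,a')\mapsto bya$ is a cocycle of degree $3$. Their weights are distinct and non-zero, and in each case there is no cochain of the same weight with fewer arguments. So these are the three classes. The sum of their degrees is $5$, hence $\sigma=1$.
\end{proof}

\subsection{Products and deformations}

\begin{proof}[Proof of Theorem \ref{th:graded}]
We have $m_B\ge|B|=r+1$, hence $n\ge2r$ and $\Lambda^{>\max(k,l)}=0$. The statements on weight $0$ and on degrees follow from Theorem \ref{th:main} and Proposition \ref{pr:degree}. Multiplication by $e(\Lambda^p)$ preserves weights and raises degrees by $p$, so it kills the non-zero weight spaces when $p>0$.

Consider non-zero classes of non-zero weights $\partial_I$ and $\partial_J$. Their existence forces $0<k<n$. Their product has weight $\partial_I+\partial_J$ and degree $2k+\nu_I+\nu_J$. By Theorem \ref{th:main}(3), it vanishes unless $I\cap J=\emptyset$ or $I\cup J=B$.
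\begin{itemize}
\item If $I\cap J=\emptyset$ and $I\cup J\ne B$, the weight is $\partial_{I\cup J}$ and the degree is $2k+\nu_{I\cup J}\ne k+\nu_{I\cup J}$.
\item If $I\cap J\ne\emptyset$ and $I\cup J=B$, the weight is $\partial_{I\cap J}$ and the degree is $n+\nu_{I\cap J}\ne k+\nu_{I\cap J}$.
\item If $J=B\setminus I$, the weight is $0$ and the degree is $n>\min(k,l)$.
\end{itemize}
In all cases the product is zero.
\end{proof}

\begin{cor}\label{co:deform}
The space $\HH^2(\CF_k(\Sigma))$ is the direct sum of $\Lambda^2$, present when $\min(k,l)\ge2$, and of one space of dimension $\binom{r-1}{k-m_I}$ for each $\emptyset\ne I\subsetneq B$ with $\nu_I=2-k$. A class that lies in one of the latter spaces extends to a formal one-parameter deformation of $\CA_k(Q)$ as a possibly curved $A_\infty$-category.
\end{cor}

\begin{proof}
The first statement is a special case of Theorem \ref{th:graded}. Let $f_1$ be a cocycle of degree $2$ and weight $\partial_I$. We construct inductively a solution $\sum_{s\ge1}t^sf_s$ of the Maurer--Cartan equation with $f_s$ of weight $s\partial_I$. The obstruction to the existence of $f_s$ is a class of weight $s\partial_I$. For $s\ge2$, that weight space vanishes by Theorem \ref{th:main}(3).
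\end{proof}

\subsection{Characteristic zero}

Take $\BF=\BF_2$. An \emph{integral form} of $\CA_k(Q)$ is a differential graded category over $\BZ$ with the same objects and the same homogeneous basis, whose operations respect multiplicities and reduce modulo $2$ to those of $\CA_k(Q)$. Any consistent choice of signs in the strand algebra gives one.

\begin{cor}\label{co:zero}
Assume $\Sigma$ has genus $0$. The Hochschild cohomology of an integral form of $\CA_k(Q)$ over a field of characteristic $0$ has, in each weight and degree, the dimension given by Theorems \ref{th:main} and \ref{th:graded}.
\end{cor}

\begin{proof}
In each weight, the normalized Hochschild complex of the integral form is a bounded complex of free abelian groups of finite rank. It is enough to show that its cohomology has no $2$-torsion. In non-zero weight this holds because the cohomology modulo $2$ is concentrated in at most one degree. In weight $0$, the cohomology modulo $2$ is spanned by Euler cocycles. These lift to integral cocycles, so reduction modulo $2$ is onto on cohomology, and there is no $2$-torsion.
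\end{proof}

\begin{example}
Consider an annulus with two stops on each circle, and take $k=2$. There are classes of weight $0$ in degrees $0$ and $1$. The two other classes are in degrees $5+\theta(\partial_i)$ and $-1-\theta(\partial_i)$, where $i$ is the inner circle. These are the degrees $m+3$ and $1-m$ found in \cite{LuWa}, for $m=\theta(\partial_i)+2$.
\end{example}

\begin{thebibliography}{ChScSoSu}
\bibitem[Ab]{Ab} A.~Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D.\ thesis, University of California, Berkeley, 2000.
\bibitem[Au]{Au} D.~Auroux, \emph{Fukaya categories and bordered Heegaard-Floer homology}, Proceedings of the International Congress of Mathematicians 2010, vol.~II, 917--941.
\bibitem[BaScWa]{BaScWa} S.~Barmeier, S.~Schroll and Z.~Wang, \emph{Deformations of partially wrapped Fukaya categories of surfaces}, preprint, 2025.
\bibitem[ChScSoSu]{ChScSoSu} C.~Chaparro, S.~Schroll, A.~Solotar and M.~Su\'arez-\'Alvarez, \emph{The Hochschild (co)homology of gentle algebras}, preprint, 2023.
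\bibitem[DouMa]{DouMa} C.~Douglas and C.~Manolescu, \emph{On the algebra of cornered Floer homology}, J.\ Topol.\ \textbf{7} (2014).
\bibitem[DyJaLe]{DyJaLe} T.~Dyckerhoff, G.~Jasso and Y.~Lekili, \emph{The symplectic geometry of higher Auslander algebras: symmetric products of disks}, Forum Math.\ Sigma \textbf{9} (2021).
\bibitem[HaiKaKon]{HaiKaKon} F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ.\ Math.\ IH\'ES \textbf{126} (2017).
\bibitem[Hap]{Hap} D.~Happel, \emph{Hochschild cohomology of finite-dimensional algebras}, Lecture Notes in Math.\ \textbf{1404}, Springer, 1989.
\bibitem[HeLe]{HeLe} M.~Hedden and A.~S.~Levine, \emph{A surgery formula for knot Floer homology}, Quantum Topol.\ \textbf{15} (2024), 229--336.
\bibitem[Ke]{Ke} B.~Keller, \emph{Derived invariance of higher structures on the Hochschild complex}, preprint, 2003.
\bibitem[LePo]{LePo} Y.~Lekili and A.~Polishchuk, \emph{Homological mirror symmetry for higher-dimensional pairs of pants}, Compos.\ Math.\ \textbf{156} (2020).
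\bibitem[LiOzTh1]{LiOzTh1} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bordered Heegaard Floer homology}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{254} (2018).
\bibitem[LiOzTh2]{LiOzTh2} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Heegaard Floer homology as morphism spaces}, Quantum Topol.\ \textbf{2} (2011).
\bibitem[LuWa]{LuWa} X.~Lu and Z.~Wang, \emph{Hochschild cohomology of the symmetric square of an annulus with stops}, arXiv:2607.25944.
\bibitem[MaRou]{MaRou} A.~Manion and R.~Rouquier, \emph{Higher representations and cornered Heegaard Floer homology}, arXiv:2009.09627.
\bibitem[Op]{Op} S.~Opper, \emph{Hochschild cohomology of graded gentle algebras and intrinsic formality}, arXiv:2601.06018.
\bibitem[OzSz]{OzSz} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr.\ Geom.\ Topol.\ \textbf{8} (2008).
\bibitem[ScSoWe]{ScSoWe} S.~Schroll, A.~Solotar and C.~Wen, \emph{Rigidity of higher Auslander algebras of type $\mathbb{A}$}, arXiv:2607.24942.
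\bibitem[Se1]{Se1} P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull.\ Soc.\ Math.\ France \textbf{128} (2000).
\bibitem[Se2]{Se2} P.~Seidel, \emph{Fukaya categories and deformations}, Proceedings of the International Congress of Mathematicians 2002, vol.~II.
\bibitem[Vi]{Vi} R.~S.~Vidyarthi, \emph{Knot Floer homology of boundary Dehn twists}, arXiv:2609.13097.
\bibitem[Za]{Za} R.~Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.
\end{thebibliography}

\end{document}
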